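\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\Arg}{\mathrm{Arg}}
\newcommand{\Slope}{\mathrm{Slope}}
\newcommand{\Dsec}{\Delta_{\rm sec}}
\newcommand{\Dstr}{\Delta_{\rm str}}
\newcommand{\mac}{\mu_{\rm ac}}
\newcommand{\msc}{\mu_{\rm sc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The slope of almost every trajectory]{The slope of almost every
trajectory for Riemann maps and holomorphic semigroups of the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

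\begin{abstract}
Let $f$ be a Riemann map onto an arbitrary simply connected domain. We show
that the preimage of almost every vertical segment ending at a finite boundary
point either meets the unit circle at a definite angle or oscillates through
all the angles in $[-\pi/2,\pi/2]$. The first case occurs, up to a null set,
exactly when the domain contains a Euclidean sector around the segment. We use
this to solve the slope problem for holomorphic semigroups in the almost
everywhere sense. Let $q$ have positive real part and Herglotz measure $\mu$.
The trajectories of the generator $(\tau-z)(1-\overline\tau z)/q(z)$ converge
with a definite slope for $\mu$-almost every Denjoy-Wolff point $\tau$ if and
only if $\mu$ has no singular continuous part. On that part they oscillate by
at least a universal angle. The same part of $\mu$ governs the slope of the
backward trajectories of every semigroup.
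\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\sl slope} of a curve $\gamma$ in the unit disc $\D$ which lands at
$\sigma\in\partial\D$ is the cluster set of $\Arg(1-\overline\sigma\gamma(t))$
as $\gamma(t)$ tends to $\sigma$. It is a compact interval in
$[-\pi/2,\pi/2]$. The curve converges {\sl non-tangentially} if the slope omits
$\pm\pi/2$. We say that the slope is {\sl definite} if it is a single point,
and {\sl full} if it is $[-\pi/2,\pi/2]$. The curves studied here are preimages
of straight lines under Riemann maps. They include the trajectories of
non-elliptic semigroups of holomorphic self-maps of $\D$, for which every
interval is known to occur as a slope in a suitably built example.

\medskip

{\bf Question.} Fix an arbitrary simply connected domain, or an arbitrary
infinitesimal generator. Which slopes do its trajectories typically have, and
what makes them oscillate?

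\medskip

We begin with domains. Let $\Delta\subsetneq\C$ be simply connected and let
$f:\D\to\Delta$ be a Riemann map. For $p\in\Delta$ put
\[
T(p):=\sup\{t>0:[p,p+it]\subset\Delta\},\qquad
\gamma_p(t):=f^{-1}(p+it),\quad 0\le t<T(p).
\]
The curve $\gamma_p$ lands at a point $\sigma(p)\in\partial\D$, and we write
$\Slope(p)$ for its slope. We split $\Delta$ into three sets, according to its
Euclidean shape.
\begin{itemize}
\item $p\in\Dsec$ if $T(p)<+\infty$ and, for some $\epsilon>0$, $\Delta$
contains the sector
$\{p+iT(p)-i\rho e^{i\theta}:0<\rho<\epsilon,\ |\theta|<\epsilon\}$.
\item $p\in\Dstr$ if, for some $\epsilon>0$, $\Delta$ contains the semi-strip
$\{w:|\Re(w-p)|<\epsilon,\ \Im w\ge\Im p\}$.
\item $\Delta_0:=\Delta\setminus(\Dsec\cup\Dstr)$.
\end{itemize}

\begin{theorem}\label{Thm:lines}
Let $\Delta\subsetneq\C$ be any simply connected domain.
\begin{enumerate}
\item For almost every $p\in\Dsec$, $\Slope(p)$ is a single point of
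$(-\pi/2,\pi/2)$, and $f$ has a finite non-zero angular derivative at
$\sigma(p)$.
\item For almost every $p\in\Delta_0$, $\Slope(p)=[-\pi/2,\pi/2]$.
\item The map $\sigma$ carries the area measure on $\Dsec$, $\Dstr$ and
$\Delta_0$ to measures on $\partial\D$ which are, respectively, absolutely
continuous, purely atomic and singular continuous.
\end{enumerate}
\end{theorem}

By rotation, the theorem holds in every direction. In \cite{BCDG}, Bracci,
Contreras, D\'iaz-Madrigal and Gaussier proved that a vertical sector in a
domain starlike at infinity forces non-tangential convergence. They observed
that the sector is not necessary, and they constructed a trajectory which is
non-tangential and yet oscillates. Theorem \ref{Thm:lines} shows that, for
segments of finite length in any domain, both phenomena are confined to a null
set, and so is tangential convergence. The theorem is in the spirit of
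McMillan's twist theorem \cite{McM}. That theorem gives no information on the
slopes in (2), because those curves land on a set of harmonic measure zero.

We now turn to semigroups, for which our reference is \cite{BCD}. Leaving aside
the elliptic and parabolic groups, the Berkson-Porta formula \cite{BP} says that
the infinitesimal generators are the vector fields
\begin{equation}\label{Eq:BP}
G(z)=\frac{(\tau-z)(1-\overline\tau z)}{q(z)},\qquad
q(z)=ic+\int_{\partial\D}\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta).
\end{equation}
Here $\tau\in\overline\D$ is the Denjoy-Wolff point, $c\in\R$, and $\mu\ne0$ is
a finite positive measure. We write $\mac$ and $\msc$ for its absolutely
continuous and singular continuous parts.

When $\tau\in\partial\D$, the {\sl slope problem} asks for the slope of the
trajectories at $\tau$. The slope is definite unless the semigroup is parabolic
of zero hyperbolic step, and in that case it is the same for all trajectories
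(see \cite{CD,BCD}). Oscillating examples were built in \cite{Bet,CDG,BCDG,K},
and for discrete iteration in \cite{CCR}. Non-tangential and tangential
convergence were characterized by the shape of the Koenigs domain in
\cite{BCDGZ}. Criteria for prescribed angles in terms of hyperbolic geometry are
in \cite{BCDG2,Z}, and sufficient conditions for a definite slope are in
\cite{EKRS,CDG2}. These works construct special examples or test one given
trajectory. Our main result identifies a general cause of oscillation.

\begin{theorem}\label{Thm:DW}
There is an absolute constant $c_0>0$ with the following property. Let $q$ and
$\mu$ be as in \eqref{Eq:BP}. For $\tau\in\partial\D$, let $S(\tau)$ be the
slope of the trajectory of $0$ under the semigroup generated by
$(\tau-z)(1-\overline\tau z)/q(z)$.
\begin{enumerate}
\item If $\tau$ is an atom of $\mu$, then $S(\tau)=\{0\}$. For $\mac$-almost
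every $\tau$, $S(\tau)$ is a single point of $(-\pi/2,\pi/2)$.
\item For $\msc$-almost every $\tau$, $S(\tau)$ is an interval of length at
least $c_0$ which meets $[-\pi/4,\pi/4]$.
\end{enumerate}
In particular, the slope is definite for $\mu$-almost every $\tau$ if and only
if $\msc=0$.
\end{theorem}

So every singular continuous measure, with no further assumption, produces
oscillating semigroups. The proof passes through the {\sl backward
trajectories}, that is, the maximal solutions of $\dot z=-G(z)$, for which there
is an exact dichotomy.

\begin{theorem}\label{Thm:back}
Consider a semigroup with generator \eqref{Eq:BP}, elliptic or not.
\begin{enumerate}
\item At $\mac$-almost every point of $\partial\D$ there lands a backward
trajectory with a definite non-tangential slope.
\item At $\msc$-almost every point of $\partial\D$ there lands a backward
trajectory with full slope.
\item The backward trajectory of almost every $z\in\D$ has either a definite or
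a full slope. The second case occurs on a set of positive area if and only if
$\msc\neq0$.
\end{enumerate}
\end{theorem}

These theorems are metric. They do not give the slope at an individual
exceptional point, and we do not determine the best value of $c_0$. The
exceptional set in Theorem \ref{Thm:lines} cannot be reduced: every null set of
lines can be made to have a prescribed non-degenerate, non-tangential slope
(Proposition \ref{Prop:null}). Nor can the interval in Theorem \ref{Thm:DW}(2)
be replaced by the full one. For the Cantor measure, almost every $\tau$ gives a
semigroup which oscillates and converges non-tangentially (Proposition
\ref{Prop:Cantor}). This yields examples of the kind found in \cite{BCDG} with
an explicit generator.

The paper is arranged as follows. Section \ref{pre} lists the classical facts we
use. Section \ref{pinch} gives a local condition for tangential approach and
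shows that it holds on almost every line of $\Delta_0$. Theorem \ref{Thm:lines}
is proved in Section \ref{lines}, Theorem \ref{Thm:back} in Section \ref{back}
and Theorem \ref{Thm:DW} in Section \ref{DW}. Section \ref{ex} contains the two
examples.

\medskip

{\bf Notations.} We write $\U:=\{z:\Im z>0\}$ and
$\delta_\Delta(w):=\mathrm{dist}(w,\C\setminus\Delta)$. On $\U$, $\arg$ takes
values in $(0,\pi)$. A map is {\sl conformal} at a boundary point if it has a
finite non-zero angular derivative there. In $\U$, the slope of a curve landing
at $\xi\in\R$ is read off the cluster set of $\arg(z-\xi)$, with $\pi/2$
corresponding to orthogonal approach.

\section{Boundary behavior of Riemann maps and Pick functions}\label{pre}

Let $f:\D\to\Delta$ be a Riemann map. The first three facts below are in
\cite{Pom} and the fourth is in \cite{GM}.

\begin{enumerate}
\item[(F1)] If a curve in $\Delta$ ends at a point $w$ of the boundary of
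$\Delta$ in the Riemann sphere, its preimage lands at a point of $\partial\D$,
where $f$ has angular limit $w$. Hence distinct endpoints give distinct landing
points.
\item[(F2)] (McMillan.) At almost every $\zeta\in\partial\D$, $f$ has a finite
angular limit $f(\zeta)$, and either $f$ is conformal at $\zeta$ or
$\arg(f(z)-f(\zeta))$ is unbounded along every curve landing at $\zeta$.
\item[(F3)] (L\"owner.) If $\psi:\D\to\D$ is holomorphic and
$N\subset\partial\D$ is null, then the angular limit of $\psi$ belongs to $N$
only on a null set.
\item[(F4)] (Beurling.) Brownian motion started at $w\in\Delta$ travels a
distance $r$ from $w$ before leaving $\Delta$ with probability at most
$C(\delta_\Delta(w)/r)^{1/2}$.
\end{enumerate}

We also need part of the Denjoy-Young-Saks theorem \cite[Chapter IX]{Saks}.

\begin{enumerate}
\item[(F5)] Let $T$ be a real function on an interval. At almost every point
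where the upper left Dini derivative of $T$ is not $+\infty$, the lower right
Dini derivative is finite. At almost every point where the lower right Dini
derivative is not $-\infty$, the upper left one is finite.
\end{enumerate}

A {\sl Pick function} is a holomorphic map $F:\U\to\U$. Its {\sl measure} is the
positive measure $\mu$ on $\R$ such that
\[
\Im F(z)=b\,\Im z+\int_\R\frac{\Im z}{|t-z|^2}\,d\mu(t),\qquad b\ge0.
\]
We use the following standard properties.

\begin{enumerate}
\item[(F6)] $|F'(z)|\le\Im F(z)/\Im z$. Moreover, $|F(z)|\ge c\,\Im z$ on
bounded sets, and $|F(z)|\le C|z|^2$ on each half-plane $\{\Im z\ge y_0>0\}$.
\item[(F7)] At $\mac$-almost every $\xi$, $F$ has an angular limit in $\U$. At
every $\xi\in\R$, $(\xi-z)F(z)$ has angular limit $\mu(\{\xi\})$.
\item[(F8)] If Pick functions converge locally uniformly to a Pick function,
their measures converge vaguely on $\R$.
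\end{enumerate}

\section{Pinches and tangential approach}\label{pinch}

Every $p\in\Delta$ can be reached by a vertical segment in $\Delta$ issuing from
the interior of one of countably many compact horizontal segments
$I\subset\Delta$. Along a vertical segment, $\sigma(p)$, $\Slope(p)$ and
membership in $\Dsec$ or $\Dstr$ do not change. By Fubini's theorem it is
therefore enough to study the points of one such $I$, with respect to length.
After a translation we assume $I\subset\R$. The function
$T:I\to(0,+\infty]$ is lower semicontinuous, and so $\inf_I T>0$.

\begin{definition}
Let $0<\epsilon<1$. A point $x\in I$ is {\sl $\epsilon$-pinched on the left} if
there are $t$ and $r$, with $0<r<\min\{\epsilon,t\}$ and $t+r<T(x)$, such that
\[
\{w:|w-x-it|\le r,\ \Re w\ge x\}\subset\Delta
\quad\text{and}\quad\delta_\Delta(x+it)<\epsilon r.
\]
The set of these points is open in $I$ and is denoted by $P_\epsilon$.
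\end{definition}

The next lemma is a version, valid in any domain, of the sufficiency part of the
criterion for tangential convergence in \cite{BCDGZ}.

\begin{lemma}\label{Lem:pinch}
If $x\in P_{1/n}$ for every $n\ge2$, then $-\pi/2\in\Slope(x)$.
\end{lemma}

\begin{proof}
Let $t_n,r_n$ be given by the definition, and put $w_n:=x+it_n$ and
$z_n:=f^{-1}(w_n)$. Since $\delta_\Delta(w_n)\to0$, we have $t_n\to T(x)$ and
$z_n\to\sigma(x)$. We may assume $\sigma(x)=1$. Complete $\gamma_x$ to a
crosscut of $\D$ by an arc $\Lambda$ from $-1$ to $\gamma_x(0)$. The component
to the left of this crosscut borders on the upper half of $\partial\D$.

Start a Brownian motion at $w_n$ and stop it when it leaves $\Delta$. By (F4),
with probability tending to $1$ it stays in the disc of center $w_n$ and radius
$r_n$. In that event it stops in the open left half of the disc. After its last
visit to the vertical diameter it remains in that half, which does not meet the
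line $\Re w=x$. So its preimage leaves $\gamma_x$ on the left side and never
returns to $\gamma_x$.

The preimage is a time-changed Brownian motion in $\D$ started at $z_n$. With
probability tending to $1$ it stays in any given neighborhood of $1$, and so it
avoids $\Lambda$. Hence, with probability tending to $1$, it reaches
$\partial\D$ at a point $e^{i\theta}$ with $\theta>0$ small. There
$\Arg(1-e^{i\theta})=(\theta-\pi)/2$. Since $\Arg(1-z)$ is bounded and harmonic,
$\Arg(1-z_n)\to-\pi/2$.
\end{proof}

\begin{definition}
An interior point $x$ of $I$ is {\sl tame on the left} if either
$T\equiv+\infty$ on some interval $[x-\eta,x]$ with $\eta>0$, or
\[
T(x)<+\infty\quad\text{and}\quad
\limsup_{x'\to x^-}\frac{T(x)-T(x')}{x-x'}<+\infty.
\]
Tameness on the right is defined by reflection.
\end{definition}

A point is tame on both sides exactly when it belongs to $\Dsec\cup\Dstr$.

The key observation is that a line which is not tame has many pinched neighbors.
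Porosity is used here as in Dolzhenko's work on cluster sets \cite{Dol}.

\begin{lemma}\label{Lem:porous}
Almost every $x\in I$ which is not tame on the left belongs to $P_{1/n}$ for
every $n\ge2$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$ and an interior point $x$ which is not tame on the left.
By Lebesgue's density theorem, it suffices to show that $x$ is not a density
point of $I\setminus P_\epsilon$.

There are points $x_n\to x^-$ and heights $t_n\in(T(x_n),T(x))$ such that the
numbers $s_n':=(x-x_n)/(t_n-T(x_n))$ satisfy
\[
s_n'\to0,\qquad s_n't_n\to0.
\]
Indeed, if $T(x)<+\infty$, choose $x_n$ along which the difference quotient
tends to $+\infty$ and put $t_n:=(T(x_n)+T(x))/2$. If $T(x)=+\infty$, choose
$x_n$ with $T(x_n)<+\infty$. Then $T(x_n)\to+\infty$, and we put $t_n:=2T(x_n)$.

Consider the closed triangles with vertices $x$, $x-st_n$ and $x+it_n$. They lie
in $\Delta$ for small $s>0$. For $s=s_n'$ the triangle contains
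$x_n+iT(x_n)\notin\Delta$. Let $s_n\in(0,s_n']$ be the least $s$ for which the
triangle is not contained in $\Delta$, and call that triangle $K_n$. For large
$n$ its base lies in $I$. Thus $K_n$ minus its hypotenuse lies in $\Delta$, and
the hypotenuse contains a point $e_n\notin\Delta$. We have
\[
0<a_n:=x-\Re e_n\le s_nt_n\to0,\qquad\Im e_n\ge\inf_IT>0.
\]

Let $n$ be so large that $s_n<\epsilon/2$ and $a_n<\min\{\epsilon,\inf_IT\}$.
Take
\[
x'\in J_n:=\left(\Re e_n+\tfrac{\epsilon}4a_n,\ \Re e_n+\tfrac\epsilon2a_n\right),
\qquad t:=\Im e_n,\qquad r:=a_n/2.
\]
At height $t+r$ the hypotenuse has abscissa $\Re e_n+s_na_n/2<x'$. Therefore the
segment $[x',x'+i(t+r)]$ and the closed right half-disc of center $x'+it$ and
radius $r$ lie in $K_n$ and miss the hypotenuse. So they lie in $\Delta$. Also,
$\delta_\Delta(x'+it)\le x'-\Re e_n<\epsilon r$. Hence $J_n\subset P_\epsilon$.
The interval $J_n$ has length $\epsilon a_n/4$ and lies within distance $a_n$ of
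$x$, which proves the claim.
\end{proof}

\section{Vertical sectors and the slope of almost every line}\label{lines}

We keep the segment $I$ of the previous section, and start with the lines which
end in a sector.

\begin{lemma}\label{Lem:sector}
For almost every $x\in I\cap\Dsec$, $f$ is conformal at $\sigma(x)$ and
$\Slope(x)$ is a single point of $(-\pi/2,\pi/2)$. If $N\subset\partial\D$ is
null, then so is $\{x\in I\cap\Dsec:\sigma(x)\in N\}$.
\end{lemma}

\begin{proof}
We may assume $I\cap\Dsec\neq\emptyset$. For $m\in\mathbb N$, the function
\[
T_m(x):=\inf_{x'\in I}\big(T(x')+m|x-x'|\big)
\]
is positive and Lipschitz. The sets $E_m:=\{T=T_m\}$ cover $I\cap\Dsec$, so we
may work on one of them. The region
$\Omega:=\{x+iy:x\in\mathrm{int}\,I,\ 0<y<T_m(x)\}$ is a Jordan domain with
rectifiable boundary, and $\Omega\subset\Delta$. Let $\Phi:\D\to\Omega$ be a
Riemann map. By the theorem of F. and M. Riesz, $\Phi$ is conformal almost
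everywhere and matches the null sets of $\partial\D$ and $\partial\Omega$.

The map $\psi:=f^{-1}\circ\Phi$ is a univalent self-map of $\D$. For
$x\in E_m\cap\mathrm{int}\,I$, Lindel\"of's theorem shows that $\psi$ has
angular limit $\sigma(x)$ at $\zeta_x:=\Phi^{-1}(x+iT(x))$. The last assertion
now follows from (F3).

Since $\psi(\D)\subset\D$ and $|\sigma(x)|=1$, the function
$\arg(\psi-\sigma(x))$ is bounded. By (F2), for almost every $x\in E_m$ the map
$\psi$ is conformal at $\zeta_x$. We may also assume that $\Phi$ is conformal at
$\zeta_x$ and that $T_m$ is differentiable at $x$. The vertical segment is then
transversal to $\partial\Omega$, so its preimage under $\Phi$ has a definite
non-tangential slope. The map $\psi$ preserves this slope. Finally,
$f=\Phi\circ\psi^{-1}$ near the vertex of every Stolz region at $\sigma(x)$, so
$f$ is conformal at $\sigma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:lines}]
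Statement (1) is contained in Lemma \ref{Lem:sector}.

(2) Almost every point which is tame on one side is tame on both. Where $T$ is
finite, this is (F5) applied to the functions $\min\{T,n\}$. Where $T=+\infty$,
the exceptions are endpoints of components of the interior of $\{T=+\infty\}$,
and there are countably many of those. Hence almost every $x\in I\cap\Delta_0$
is tame on neither side. By Lemmas \ref{Lem:porous} and \ref{Lem:pinch}, and by
their mirror images, $\Slope(x)$ contains $-\pi/2$ and $\pi/2$ for almost every
such $x$. Being an interval, it is full.

(3) The assertion on $\Dsec$ is in Lemma \ref{Lem:sector}. On the open set
$\Dstr$ the map $\sigma$ is locally constant, by Lindel\"of's theorem applied to
$f^{-1}$ in a semi-strip. So it takes countably many values there.

Next suppose that $\Slope(p)$ is full. We claim that $\sigma(p)$ belongs to the
exceptional set of (F2). If $T(p)=+\infty$, the angular limit of $f$ at
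$\sigma(p)$ is infinite. Otherwise $\arg(f-f(\sigma(p)))$ is constant along
$\gamma_p$, which excludes the second alternative in (F2). The first is excluded
too. Indeed, $\gamma_p$ meets two different rays from $\sigma(p)$ arbitrarily
close to $\sigma(p)$, and conformality would give this argument different limits
along them. By (2), the measure coming from $\Delta_0$ is therefore singular.

It remains to see that it has no atoms. Suppose that $x\ne x'$ in $I$ and
$\sigma(x)=\sigma(x')=:\sigma$. By (F1), $T(x)=T(x')=+\infty$. Let $\Gamma$
consist of $[x,x']$ and the two vertical half-lines. Then
$f^{-1}(\Gamma)\cup\{\sigma\}$ bounds a Jordan domain $D\subset\D$ whose closure
meets $\partial\D$ only at $\sigma$. We have $f(D)=\Delta\cap V$, where $V$ is
one of the two components of $\C\setminus\Gamma$. If $V\not\subset\Delta$, some
segment in $\Delta\cap V$ ends at a finite point of $\partial\Delta$. Its
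preimage lands at $\sigma$, contrary to (F1). So $V\subset\Delta$, and
$T\equiv+\infty$ on a one-sided neighborhood of $x$. As in the proof of (2),
only countably many $x\in I\cap\Delta_0$ have this property. Away from them,
$\sigma$ is injective on $I\cap\Delta_0$.
\end{proof}

\section{The slope of backward trajectories}\label{back}

Let $F$ be a Pick function with measure $\mu$, and let $H$ be a primitive of
$F$. Since $\Im H'>0$ on the convex set $\U$, the map $H$ is univalent. The
vector field $-1/F$ generates a semigroup of $\U$ with Denjoy-Wolff point
$\infty$, which $H$ conjugates to $w\mapsto w-t$. Thus $H(\U)$ is invariant
under translations to the left. Each non-empty level set $\{\Im H=c\}$ is
therefore a single complete trajectory. We call it $\Gamma_c$ and orient it in
the backward direction $\dot z=1/F(z)$. The imaginary part decreases strictly
along $\Gamma_c$.

Near a point of $\R$, $H$ differs from $-\int_J\log(t-z)\,d\mu(t)$, with $J$ an
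interval around the point, by a holomorphic function whose imaginary part is
constant on $J$. Hence there is a non-decreasing function $M$, with
$dM=\pi\,d\mu$, such that
\begin{equation}\label{Eq:ImH}
\Im H(z)=M(\xi^-)+\mu(\{\xi\})\big(\pi-\arg(z-\xi)\big)+o(1)
\quad\text{as }z\to\xi\in\R.
\end{equation}

\begin{proposition}\label{Prop:back}
For $\mac$-almost every $\xi\in\R$, some $\Gamma_c$ lands at $\xi$ with a
definite non-tangential slope. For $\msc$-almost every $\xi$, some $\Gamma_c$
lands at $\xi$ with full slope. For almost every $c$ the slope of $\Gamma_c$ is
definite or full, and it is full for a set of $c$ of positive measure if and
only if $\msc\neq0$.
\end{proposition}

\begin{proof}
Let $\inf M<c<\sup M$. Choose $\xi_1<\xi_2$, not atoms, with
$M(\xi_1)<c<M(\xi_2)$. For small $y_0$ we have $\Im H<c$ on $\xi_1+i(0,y_0]$ and
$\Im H>c$ on $\xi_2+i(0,y_0]$. So $\Gamma_c$ meets the segment
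$[\xi_1,\xi_2]+iy_0$ and afterwards stays in the rectangle below it. It
therefore lands at a finite point $\xi(c)$. By \eqref{Eq:ImH},
$M(\xi(c)^-)\le c\le M(\xi(c)^+)$. Consequently $c\mapsto\xi(c)$ carries
Lebesgue measure to $\pi\mu$.

Apply Theorem \ref{Thm:lines} to the domain $H(\U)$ and the horizontal
direction. By part (3) and the uniqueness of the Lebesgue decomposition, the
levels $c$ which produce $\mac$ correspond to the first of the three sets, and
those which produce $\msc$ correspond to the third, up to null sets. The first
two statements follow from parts (1) and (2).

If $\xi(c)$ is an atom, \eqref{Eq:ImH} shows that the slope of $\Gamma_c$ is
definite. If $c\notin[\inf M,\sup M]$, then $\Gamma_c$ cannot land at a finite
point. It tends to $\infty$ with bounded imaginary part, so its slope is
definite and tangential. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:back}]
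If $\tau\in\partial\D$, let $\mathcal C:\D\to\U$ be a Cayley transform sending
$\tau$ to $\infty$. It carries $G$ to a positive multiple of $-1/F$, where
$F=iq\circ\mathcal C^{-1}$. Away from $\tau$, the measure of $F$ is the image of
$\mu$ multiplied by a smooth positive density. So Proposition \ref{Prop:back}
applies.

If $\tau\in\D$, a conjugation reduces us to $\tau=0$. The substitution
$z=e^{iw}$ lifts $G$ to $-1/F$ on $\U$, with $F(w)=iq(e^{iw})$. The measure of
$F$ is a multiple of the periodic lift of $\mu$. The exponential is conformal
across $\R$, so it preserves slopes, and Proposition \ref{Prop:back} applies
again.
\end{proof}

The following consequence links backward and forward trajectories.

\begin{corollary}\label{Cor:ray}
For $\msc$-almost every $\xi\in\R$ the following holds:
\begin{equation}\label{Eq:ray}
\begin{gathered}
\text{for every $\theta\in(0,\pi)$ there are radii $r_n\to0$ such that}\\
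\arg F(\xi+r_ne^{i\theta})=\pi-\theta.
\end{gathered}
\end{equation}
\end{corollary}

\begin{proof}
A curve $\Gamma_c$ which lands at $\xi$ with full slope meets the ray
$\xi+e^{i\theta}(0,+\infty)$ in a sequence of points tending to $\xi$. At all of
them $\Im H=c$. By Rolle's theorem, $\Im(e^{i\theta}F)$ vanishes on the ray
between any two of these points.
\end{proof}

\section{Oscillation at the Denjoy-Wolff point}\label{DW}

Fix a Cayley transform $\mathcal C:\D\to\U$ with $\mathcal C(0)=i$ whose pole is
not an atom of $\mu$. Put $F:=iq\circ\mathcal C^{-1}$, and from now on write
$\mu$ for the measure of $F$. Up to a positive constant, the generator with
Denjoy-Wolff point $\tau=\mathcal C^{-1}(\xi)$ becomes $-(z-\xi)^2/F(z)$. It is
conjugated to $w\mapsto w+t$ by a univalent function $h$ with
\[
h'(z)=-\frac{F(z)}{(z-\xi)^2}.
\]
Let $\gamma$ be the forward trajectory of $i$, and let
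$\Theta(\xi)\subset[0,\pi]$ be the cluster set of $\arg(\gamma(t)-\xi)$. In the
proofs below we translate $\xi$ to $0$.

In the coordinate $w=-1/z$ the generator is $-1/F$, so we are in the setting of
Section \ref{back}. In particular, the level sets of $\Im h$ are the complete
trajectories, and $\Im(-1/z)$ increases strictly along each of them in forward
time.

\begin{lemma}\label{Lem:definite}
If $\xi$ is an atom of $\mu$, then $\Theta(\xi)=\{\pi/2\}$. If $F$ has an
angular limit $F(\xi)\in\U$, then $\Theta(\xi)=\{\arg F(\xi)\}$.
\end{lemma}

\begin{proof}
By (F7) and integration, $z^kh(z)$ has a non-zero angular limit $A$ at $0$. In
the first case $k=2$ and $A=-\mu(\{0\})/2$. In the second $k=1$ and $A=F(0)$.
Let $\theta$ be the angle named in the statement, so that $Ae^{-ik\theta}>0$. By
Rouch\'e's theorem, the image under $h$ of any small sector around the ray
$\arg z=\theta$ contains a set $\{|w|>R,\ |\Arg\, w|<\eta\}$. This set contains
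$h(\gamma(t))=h(i)+t$ for large $t$. Since $h$ is univalent, $\gamma$ is
eventually in the sector.
\end{proof}

The next lemma rules out a nearly tangential approach. Its proof is a reflection
argument of Aleksandrov type.

\begin{lemma}\label{Lem:reflect}
If $\xi$ satisfies \eqref{Eq:ray}, then $\Theta(\xi)$ meets $[\pi/4,3\pi/4]$.
\end{lemma}

\begin{proof}
Suppose not. By symmetry we may assume $\max\Theta(0)<\theta<\pi/4$. Choose
$z_0=\gamma(t_0)$ such that $\arg\gamma(t)<\theta$ for $t\ge t_0$, and
$|\gamma(t)|<r_0:=|z_0|$ for $t>t_0$. Let $O$ be the Jordan domain bounded by
$\gamma([t_0,+\infty))$, the segment $L:=[0,r_0e^{i\theta}]$, and the arc of
$|z|=r_0$ from $z_0$ to $r_0e^{i\theta}$. Put
\[
O^*:=\{0<|z|\le r_0,\ \theta\le\arg z\le2\theta\}.
\]
Both $O$ and $O^*$ lie in the horodisc $B:=\{\Im(-1/z)\ge\Im(-1/z_0)\}$. The
complete trajectory through $z_0$ meets $B$ only in $\gamma([t_0,+\infty))$.
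Hence $v:=\Im h(z_0)-\Im h$ has no zero in the connected set $O\cup O^*$. It is
positive there, because $O$ lies to the right of $\gamma$. By (F6), applied in
the coordinate $w=-1/z$, we have $|v(z)|\le C|z|^{-3}$ on $B$.

The function
\[
u(z):=v(z)-v(e^{2i\theta}\overline z)
\]
is harmonic in $O$. It is negative on $\gamma([t_0,+\infty))$ and vanishes on
$L\setminus\{0\}$. It is smooth on the circular arc, so there is $A>0$ with
$u\le A\,\Im(z^{\pi/\theta})$ on $\partial O\setminus\{0\}$. The domain $O$ lies
in a sector of opening $\theta$, and $3<\pi/\theta$. By the
Phragm\'en-Lindel\"of principle the inequality holds in $O$. Both sides vanish
on $L$, so we can compare normal derivatives there. Writing $z=re^{i\vartheta}$,
we get
\[
\frac{\partial v}{\partial\vartheta}(re^{i\theta})\ge-Cr^{\pi/\theta},
\qquad0<r<r_0.
\]

On the other hand, $\partial v/\partial\vartheta=-\Re(zh'(z))=\Re(F(z)/z)$. At
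the radii given by \eqref{Eq:ray},
\[
\frac{\partial v}{\partial\vartheta}(r_ne^{i\theta})
=-\frac{|F(r_ne^{i\theta})|}{r_n}\cos2\theta.
\]
By (F6) this stays below a negative constant, a contradiction.
\end{proof}

If the trajectory hardly oscillates, then the vector field is almost radial.

\begin{lemma}\label{Lem:narrow}
There are absolute constants $\eta_0,C_1>0$ with the following property. If
$\theta\in[\pi/4,3\pi/4]$, $0<\eta<\eta_0$ and
$\Theta(\xi)\subset(\theta-\eta,\theta+\eta)$, then
\[
\limsup_{r\to0}|\arg F(\xi+re^{i\theta})-\theta|\le C_1\sqrt\eta.
\]
\end{lemma}

\begin{proof}
For small $r$, take a point $z_1$ of $\gamma$ with $|z_1|=r$ and a later point
$z_2$ with $|z_2|=(1-\sqrt\eta)r$. Their arguments are within $\eta$ of
$\theta$, so
\[
z_2-z_1=-\sqrt\eta\,re^{i\theta}\big(1+O(\sqrt\eta)\big).
\]
By (F6), $|h''/h'|\le1/\Im z+2/|z|$. Hence
$h'=h'(re^{i\theta})(1+O(\sqrt\eta))$ on $[z_1,z_2]$, and
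\[
0<h(z_2)-h(z_1)=\frac{\sqrt\eta}{r}\,e^{-i\theta}F(re^{i\theta})
\big(1+O(\sqrt\eta)\big).
\]
All the implied constants are absolute, and the lemma follows.
\end{proof}

We are left with a nearly orthogonal approach. The next lemma is closely related
to the theorem of Jones and Poltoratski \cite{JP} that, at almost every point
for a singular continuous measure, the conjugate Poisson integral is not
negligible compared with the Poisson integral. We need a constant independent of
the measure, and we give a proof. The use of symmetric blow-ups follows an idea
of Mattila \cite{Mat}.

\begin{lemma}\label{Lem:vertical}
There is an absolute constant $\epsilon_0>0$ such that, for every Pick function
$F$ and for $\msc$-almost every $\xi$,
\[
\limsup_{y\to0}|\arg F(\xi+iy)-\pi/2|\ge\epsilon_0.
\]
\end{lemma}

\begin{proof}
Suppose not. Then for every $n$ there are a Pick function $F_n$, with measure
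$\mu_n$, and $y_n>0$, such that the closed set
\[
E_n:=\{x\in\R:|\arg F_n(x+iy)-\pi/2|\le1/n\text{ for }0<y<y_n\}
\]
has positive measure for the singular continuous part of $\mu_n$. By Corollary
\ref{Cor:ray} and the density theorem for $\mu_n$, the set $E_n$ contains a
non-isolated point which satisfies \eqref{Eq:ray} and is a $\mu_n$-density point
of $E_n$. Translate this point to $0$. Choose $0<\rho_n\le y_n/n$ such that
\begin{equation}\label{Eq:dens}
\mu_n([-r,r]\setminus E_n)\le\tfrac1n\,\mu_n([-r,r]),\qquad0<r\le n\rho_n.
\end{equation}

\smallskip
{\sl Step 1: blow-ups.} Let $0<r_n\le\rho_n$. Along a subsequence, the functions
$F_n(r_nz)/|F_n(ir_n)|$ converge locally uniformly to a Pick function $F_*$ with
$F_*(i)=i$, and the closed sets $E_n/r_n$ converge in the sense of Kuratowski to
a closed set $E_*\ni0$. Let $\nu$ be the measure of $F_*$. The rescaled measures
give mass at most $1+R^2$ to $[-R,R]$. So (F8) and \eqref{Eq:dens} imply
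\[
\mathrm{supp}\,\nu\subset E_*.
\]

For $x\in E_*$, the function $F_*$ is purely imaginary on the half-line
$x+i(0,+\infty)$. By Schwarz reflection,
$F_*(2x-\overline z)=-\overline{F_*(z)}$. Composing the reflections at $0$ and
at $x$ gives
\begin{equation}\label{Eq:period}
F_*(z+2x)=F_*(z),\qquad x\in E_*.
\end{equation}
If $E_*\neq\{0\}$, then $\nu$ is periodic. It is also non-zero, since otherwise
$F_*(z)=z$, which is not periodic.

\smallskip
{\sl Step 2: $E_n$ has points at all scales.} We claim that, for all large $n$,
each $x\in E_n$ with $0<|x|\le\rho_n$ admits $x'\in E_n$ with
$2|x|<|x'|<6|x|$. Otherwise there are counterexamples $x_n$ along a subsequence,
and we blow up with $r_n=|x_n|$. Then $E_*$ contains $1$ or $-1$, so $\nu$ is
non-zero and has period $2$. Its support meets $[3,5]$, and so does $E_*$. Thus
$E_n$ meets $(2r_n,6r_n)$ for large $n$ in the subsequence, a contradiction.

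Since $0$ is not isolated in $E_n$, we can iterate the claim starting from
arbitrarily small points. It follows that, for large $n$, the set $E_n$ meets
$\{r\le|x|\le6r\}$ for every $r\in(0,\rho_n]$.

\smallskip
{\sl Step 3: conclusion.} By \eqref{Eq:ray} we can choose $r_n\le\rho_n$ with
$\arg F_n(r_ne^{i\pi/4})=3\pi/4$. Blow up with these radii. By Step 2, $E_*$
accumulates at $0$. By \eqref{Eq:period}, $F_*$ has arbitrarily small periods,
and so $F_*\equiv i$. But $\arg F_*(e^{i\pi/4})=3\pi/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:DW}]
Statement (1) follows from Lemma \ref{Lem:definite} and (F7).

For (2), let $\xi$ satisfy \eqref{Eq:ray} and the conclusion of Lemma
\ref{Lem:vertical}. This is the case $\msc$-almost everywhere. By Lemma
\ref{Lem:reflect} there is $\theta\in\Theta(\xi)\cap[\pi/4,3\pi/4]$. Suppose
that $\Theta(\xi)$ has length less than $\eta$, where $\eta$ is small. Lemma
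\ref{Lem:narrow} and \eqref{Eq:ray} give $|\pi-2\theta|\le C_1\sqrt\eta$. Hence
$\Theta(\xi)$ lies within $\eta+C_1\sqrt\eta$ of $\pi/2$. A second application
of Lemma \ref{Lem:narrow}, now with the angle $\pi/2$, yields
\[
\epsilon_0\le\limsup_{y\to0}|\arg F(\xi+iy)-\pi/2|
\le C_1\big(\eta+C_1\sqrt\eta\big)^{1/2}.
\]
This is impossible if $\eta$ is a small enough absolute constant $c_0$.
\end{proof}

\section{Non-tangential trajectories which oscillate}\label{ex}

We first show that the interval in Theorem \ref{Thm:DW}(2) need not be full. The
hypothesis below holds for the middle-thirds Cantor measure, with
$s=\log2/\log3$.

\begin{proposition}\label{Prop:Cantor}
Let $0<s<1$, and let $\mu\neq0$ be a compactly supported measure on $\R$ such
that $C^{-1}r^s\le\mu([x-r,x+r])\le Cr^s$ for $x\in\mathrm{supp}\,\mu$ and
$0<r\le1$. For $\mu$-almost every $\xi$, the trajectories of the generator
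\[
-(z-\xi)^2\left(\int_\R\frac{d\mu(t)}{t-z}\right)^{-1},\qquad z\in\U,
\]
converge to $\xi$ non-tangentially, and their slope has length at least $c_0$.
\end{proposition}

\begin{proof}
The measure $\mu$ is singular continuous, so Theorem \ref{Thm:DW} gives the
oscillation for $\mu$-almost every $\xi$. For such $\xi$ the semigroup has zero
hyperbolic step, and all its trajectories have the same slope. It suffices to
find one which is non-tangential.

Translate $\xi\in\mathrm{supp}\,\mu$ to $0$. Differentiation shows that we can
take
\[
h(z)=\int_\R\Big[\log\Big(1-\frac tz\Big)+\frac tz\Big]\frac{d\mu(t)}{t^2}.
\]
Hence $\Im h(re^{i\theta})=\int g(t/r)\,t^{-2}d\mu(t)$, where
\[
g(u):=\Arg(1-ue^{-i\theta})-u\sin\theta,\qquad
g'(u)=\frac{u(2\cos\theta-u)}{|1-ue^{i\theta}|^2}\,\sin\theta.
\]
Let $\theta>0$ be small. The formula for $g'$ gives $g(u)\ge u^2\sin\theta/16$
for $|u|\le1$, and $g(u)\ge0$ for $u\le-1$. For $u\ge1$ we have
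$\Arg(1-ue^{-i\theta})\ge(\pi-\theta)/2\ge1$. So $g(u)\ge0$ for
$1\le u\le1/\theta$, and $g(u)\ge-u\sin\theta$ for $u>1/\theta$. Therefore, for
$r\le1$,
\[
\frac{\Im h(re^{i\theta})}{\sin\theta}
\ge\frac{\mu([-r,r])}{16r^2}-\frac1r\int_{t>r/\theta}\frac{d\mu(t)}t
\ge r^{s-2}\big(c'-C'\theta^{1-s}\big).
\]
Thus there is $\theta_0>0$ such that $\Im h(re^{i\theta})>0$ for $r\le1$ and
$\theta\le\theta_0$. By symmetry, $\Im h(re^{i\theta})<0$ for $r\le1$ and
$\theta\ge\pi-\theta_0$. So the trajectory $\{\Im h=0\}$ exists, and it is
eventually contained in $\{\theta_0<\arg z<\pi-\theta_0\}$.
\end{proof}

Finally, we show that the exceptional set in Theorem \ref{Thm:lines} can contain
any null set of lines, even when $\Delta=\Dsec$.

\begin{proposition}\label{Prop:null}
Let $Y\subset\R$ be a null set and let $-\pi/2<a<b<\pi/2$. There is a Lipschitz
function $\psi:\R\to\R$ such that, in the domain
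$\Delta=\{w:\Im w<\psi(\Re w)\}$, we have $\Slope(p)=[a,b]$ whenever
$\Re p\in Y$.
\end{proposition}

\begin{proof}
Choose open sets $\R\supsetneq U_1\supset U_2\supset\dots\supset Y$ such that
$U_{k+1}$ has relative measure less than $1/k$ in every Whitney interval of
$U_k$. Their intersection is null. Put $m_k:=-\tan a$ for odd $k$ and
$m_k:=-\tan b$ for even $k$. Let $\psi'=m_k$ on $U_k\setminus U_{k+1}$ and
$\psi'=m_1$ outside $U_1$.

Fix $x\in Y$. Let $\omega(t)$ be the harmonic measure in $\Delta$, at the point
$x+i(\psi(x)-t)$, of the part of the graph to the left of $x$. That part
corresponds to an arc of $\partial\D$ ending at the landing point. So the slope
is the cluster set of $\pi(1/2-\omega(t))$ as $t\to0$. For a straight graph with
derivative $m$, this quantity equals $-\arctan m$.

If $\psi'\le m$, then the left part of the graph lies on or above the line with
derivative $m$ through $x+i\psi(x)$, and the right part lies on or below it. By
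the maximum principle, $\pi(1/2-\omega(t))\ge-\arctan m$. The reverse inequality
holds if $\psi'\ge m$. Hence the slope is contained in $[a,b]$.

Let $d_k:=\mathrm{dist}(x,\R\setminus U_k)$, so that $d_k\to0$. On
$(x-d_k/2,x+d_k/2)$ the set $U_{k+1}$ has measure $O(d_k/k)$. There $\psi$
differs by $O(d_k/k)$ from an affine function with derivative $m_k$. Rescale
about $x+i\psi(x)$ by the factor $1/t_k$, where $t_k:=d_k/\sqrt k$. Along the
odd and along the even integers $k$, the rescaled graphs converge locally
uniformly to straight lines. By (F4) the harmonic measures converge too. So
$\pi(1/2-\omega(t_k))$ tends to $a$ and to $b$ respectively, and the slope is
$[a,b]$.
\end{proof}

The domain in Proposition \ref{Prop:null} is invariant under downward
translations. So it defines a semigroup, and the curves in the proposition are
backward trajectories of that semigroup.

\end{document}
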